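\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\me}{\medskip\noindent}
\newcommand{\bi}{\bigskip\noindent}

\title{A short proof of uniform convergence to the quasi-stationary distribution for Markov processes with fast return from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez, San Mart\'in and Villemonais proved that a Markov process on $\N$ which is absorbed at $0$ and returns fast from infinity has a unique quasi-stationary distribution, and that its conditioned laws converge to it in total variation at an explicit exponential rate. We give a short proof of this theorem from the Markov property and Bayes' formula. A one-line induction shows that all the conditioned laws at time $n$ dominate a common measure, which increases with $n$. The limit of these measures is the quasi-stationary distribution, and their missing mass gives the rate. No auxiliary semigroup, contraction estimate or completeness argument is used, and the constant of the original theorem is improved by a factor $2$.

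As an application, the same induction proves the direct half of the criterion of Champagnat and Villemonais on general state spaces.
\end{abstract}

\noindent\textit{Keywords:} absorbed Markov process; quasi-stationary distribution; Doeblin condition; total variation.

\noindent\textit{Mathematics Subject Classification:} 60J27; 60F99; 37A25.

\section{Introduction}

Consider a continuous time Markov process $X$ on $\N=\{0,1,2,\dots\}$ whose states are stable and for which $0$ is a trap, reached at the almost surely finite time $T_0=\inf\{t\geq 0,\ X_t=0\}$. As usual, we take $X$ right continuous, so that the strong Markov property holds. Let $\M(\N^*)$ be the set of probability measures on $\N^*=\N\setminus\{0\}$. For $\mu\in\M(\N^*)$ and $t\geq 0$, set
\[
\Phi_t(\mu)=\P_\mu(X_t\in\cdot\mid t<T_0).
\]
The purpose of this note is to give a short proof of the theorem of Mart\'inez, San Mart\'in and Villemonais~\cite{MSV} on the long time behaviour of $\Phi_t(\mu)$.

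\me A measure $\rho\in\M(\N^*)$ is called a \textit{quasi-stationary distribution} (QSD) when $\Phi_t(\rho)=\rho$ for every $t\geq 0$. The theory starts with Yaglom~\cite{Yaglom} for branching processes. Finite irreducible chains were treated by Darroch and Seneta~\cite{DS}, birth and death processes by van Doorn~\cite{vD}, and chains which do not return from infinity in finite time by Ferrari, Kesten, Mart\'inez and Picco~\cite{FKMP}; see~\cite{MV} for a survey. The result of~\cite{MSV} concerns chains which do return from infinity. It requires no irreducibility, and gives a rate of convergence which is explicit and uniform in $\mu$.

\me The proof in~\cite{MSV} first compares survival probabilities. For each horizon $T$, it then introduces the time-inhomogeneous semigroup of the process conditioned to survive until $T$, checks a Doeblin condition for it, and derives a contraction in total variation. The resulting estimate is extended from Dirac masses to arbitrary initial laws, and the QSD is obtained from a Cauchy sequence. This auxiliary semigroup comes from the theory of Feynman--Kac models (see~\cite{DHJ} for its history). It also underlies the extensions by Champagnat and Villemonais~\cite{CV} to general state spaces and by Bansaye, Cloez and Gabriel~\cite{BCG} to non-conservative semigroups. For irreducible chains, Ben-Ari and Jiang~\cite{BJ} obtain existence, uniqueness and convergence under related assumptions by renewal arguments and time reversal, without the explicit rate.

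\me Our proof works directly with $\Phi_t$. We write down measures $m_0\leq m_1\leq\cdots$, with masses tending geometrically to $1$, such that $\Phi_n(\mu)\geq m_n$ for every $\mu$. This one inequality yields the QSD, its uniqueness and the rate. For chains without absorption, increasing lower bounds on transition probabilities go back to Markov and Doeblin (see~\cite[Chapter~V]{Doob}). With absorption, the closest argument we know is the coupling of Velleret~\cite{Velleret}, designed for the harder case where convergence is not uniform in $\mu$. As we recall it, that coupling also produces a geometric mixture of conditioned laws as a lower bound, and we claim no novelty for a bound of this form. Each step of his construction is adapted to the initial law and to a time horizon. Here we make the induction over all initial laws at once, which removes both dependences and reduces the argument to a single line, namely~\eqref{eq:key} below.

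\me We now recall the hypotheses of~\cite{MSV}. They involve a finite set $K\subset\N^*$, its hitting time $T_K=\inf\{t\geq 0,\ X_t\in K\}$, a point $x_0\in K$, and positive constants $\lambda_0,c_1,c_2,c_3,c_4$. The first one says that the points of $K$ have comparable chances of survival.
\begin{description}
\item[Hypothesis H1] For every $t\geq 0$,
\[
\min_{x\in K}\P_x(t<T_0)\geq c_1\max_{x\in K}\P_x(t<T_0).
\]
\end{description}
The second one says that staying alive outside $K$ is costlier than being found in $K$ when starting from $x_0$.
\begin{description}
\item[Hypothesis H2] For every $x\in\N^*$ and $t\geq 0$,
\[
\E_x\big(e^{\lambda_0(T_K\wedge T_0)}\big)\leq c_2
\quad\text{and}\quad
\P_{x_0}(X_t\in K)\geq c_3e^{-\lambda_0t}.
\]
\end{description}
The third one is a conditional Doeblin condition.
\begin{description}
\item[Hypothesis H3] For every $x\in\N^*$,
\[
\P_x(X_1=x_0\mid 1<T_0)\geq c_4.
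\]
\end{description}

\noindent In the following statement, $\|\sigma\|_{TV}=\sum_z|\sigma(z)|$ and $[t]$ is the integer part of $t$. We use the convention $0^0=1$.

\begin{theorem}\label{thm:main}
Assume H1, H2 and H3, and set $\gamma=c_1c_3c_4/c_2$. Then $\gamma\leq 1$, the process $X$ has exactly one QSD $\rho$, and
\begin{equation}\label{eq:main}
\big\|\P_\mu(X_t\in\cdot\mid t<T_0)-\rho\big\|_{TV}\leq 2(1-\gamma)^{[t]},
\quad\forall\mu\in\M(\N^*),\ \forall t\geq 0.
\end{equation}
\end{theorem}

\noindent\textit{Remark.} Theorem~1 of~\cite{MSV} (arXiv version) is this statement with $\gamma/2$ in place of $\gamma$, so it follows from Theorem~\ref{thm:main}.

\me\textit{Remark.} As in the proof given in~\cite{MSV}, the point $x_0$ is the same in H2 and H3. If H3 holds only at another point $x_1\in K$, then H1 transfers~\eqref{eq:survival} below to $x_1$ at the cost of a factor $c_1$, and our proof gives~\eqref{eq:main} with $c_1\gamma$ in place of $\gamma$.

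\me Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which uses no result from the works cited above. Section~\ref{sec:general} applies the same argument on a general state space.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

There are three steps. The first one compares survival probabilities. It uses the same ingredients as the first step of~\cite{MSV}, but a single stopping time replaces the two cases treated there, which saves the factor $2$. The second one is the induction, and the third one reads off the theorem.

\me Set $h_t(x)=\P_x(t<T_0)$. Then $h_t(0)=0$, and $h_t>0$ on $\N^*$ because the states are stable. The Markov property and Bayes' formula give, respectively,
\begin{align}
\Phi_{t+s}(\mu)&=\Phi_t(\Phi_s(\mu)),\label{eq:flow}\\
\Phi_t(\mu)&=\sum_{y\in\N^*}\frac{\mu(y)h_t(y)}{\mu(h_t)}\,\Phi_t(\delta_y),\label{eq:bayes}
\end{align}
where $\mu(h_t)=\sum_y\mu(y)h_t(y)$. Indeed, in each identity both sides are probability measures on $\N^*$, proportional to $z\mapsto\P_\mu(X_{t+s}=z)$ in the first case and to $z\mapsto\P_\mu(X_t=z)$ in the second.

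\bi\textbf{Step 1.} We claim that
\begin{equation}\label{eq:survival}
h_t(x)\leq\frac{c_2}{c_1c_3}\,h_t(x_0),\quad\forall x\in\N^*,\ \forall t\geq 0.
\end{equation}
For $0\leq s\leq t$, the Markov property at time $s$, H2 and H1 give
\[
h_t(x_0)\geq\P_{x_0}(X_s\in K)\,\min_K h_{t-s}\geq c_1c_3e^{-\lambda_0s}\max_K h_{t-s}.
\]
Let $\tau=T_K\wedge T_0\wedge t$. If $\tau<t$ then $X_\tau\in K\cup\{0\}$, and if $\tau=t$ then $\max_K h_{t-\tau}=1$. In both cases $h_{t-\tau}(X_\tau)\leq\max_K h_{t-\tau}$. By the strong Markov property at $\tau$, the previous display and H2,
\[
h_t(x)=\E_x\big(h_{t-\tau}(X_\tau)\big)
\leq\frac{h_t(x_0)}{c_1c_3}\,\E_x\big(e^{\lambda_0\tau}\big)
\leq\frac{c_2}{c_1c_3}\,h_t(x_0).
\]

\bi\textbf{Step 2.} Define measures on $\N^*$ by
\[
m_0=0,\qquad m_{n+1}=(1-\gamma)\,m_n+\gamma\,\Phi_n(\delta_{x_0}).
\]
We show by induction on $n$ that
\begin{equation}\label{eq:minorant}
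\Phi_n(\mu)\geq m_n,\quad\forall\mu\in\M(\N^*).
\end{equation}
This is clear for $n=0$. Assume it for some $n$, fix $\mu$, and put $\nu=\Phi_1(\mu)$. By~\eqref{eq:flow} and~\eqref{eq:bayes}, the law $\Phi_{n+1}(\mu)=\Phi_n(\nu)$ is the mixture of the laws $\Phi_n(\delta_y)$ with weights $w(y)=\nu(y)h_n(y)/\nu(h_n)$. We have $\nu(x_0)\geq c_4$ by H3 and~\eqref{eq:bayes}, and $h_n(x_0)/\nu(h_n)\geq c_1c_3/c_2$ by~\eqref{eq:survival}. Hence $\gamma\leq w(x_0)\leq 1$. All the measures $\Phi_n(\delta_y)-m_n$ are non-negative by the induction hypothesis, so keeping only the term $y=x_0$ gives
\begin{equation}\label{eq:key}
\Phi_{n+1}(\mu)-m_n=\sum_{y\in\N^*}w(y)\big(\Phi_n(\delta_y)-m_n\big)
\geq\gamma\big(\Phi_n(\delta_{x_0})-m_n\big)=m_{n+1}-m_n\geq 0.
\end{equation}
This proves~\eqref{eq:minorant} for $n+1$, and also shows that $(m_n)$ is non-decreasing.

\bi\textbf{Step 3.} By its definition, $m_n$ has mass $1-(1-\gamma)^n$. Therefore $m_n$ increases to a probability measure $\rho$ on $\N^*$. Let $t\geq 0$ and $n=[t]$. By~\eqref{eq:flow} and~\eqref{eq:minorant},
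\[
\Phi_t(\mu)=\Phi_n(\Phi_{t-n}(\mu))\geq m_n.
\]
Thus $\Phi_t(\mu)-m_n$ and $\rho-m_n$ are non-negative measures, each of mass $(1-\gamma)^n$. Their difference has norm at most $2(1-\gamma)^n$, which is~\eqref{eq:main}.

\me For $s\geq 0$ and $A\subset\N^*$, the map $\mu\mapsto\Phi_s(\mu)(A)=\P_\mu(X_s\in A)/\mu(h_s)$ is continuous in total variation, since it is a quotient of two integrals of bounded functions and the denominator is positive. So~\eqref{eq:main} and~\eqref{eq:flow} give
\[
\Phi_s(\rho)(A)=\lim_{t\to\infty}\Phi_s(\Phi_t(\mu))(A)=\lim_{t\to\infty}\Phi_{s+t}(\mu)(A)=\rho(A),
\]
and $\rho$ is a QSD. Finally, any QSD $\rho'$ satisfies $\rho'=\Phi_t(\rho')\to\rho$ as $t\to\infty$, so $\rho'=\rho$. Theorem~\ref{thm:main} is proved. \qed

\me\textit{Remark.} Since $\Phi_t(\mu)$ and $\Phi_t(\mu')$ both dominate $m_{[t]}$, we also recover the mixing inequality of~\cite{MSV}, in the form $\|\Phi_t(\mu)-\Phi_t(\mu')\|_{TV}\leq 2(1-\gamma)^{[t]}$.

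\section{The general state space case}\label{sec:general}

Steps 2 and 3 do not depend on the state space being countable. In this section, $X$ is a time-homogeneous Markov process on $E\cup\{\partial\}$, where $E$ is a measurable space and $\partial$ is a trap. We assume that $h_t(x)=\P_x(X_t\in E)$ is positive for all $x\in E$ and $t\geq 0$, and we set $\Phi_t(\mu)=\P_\mu(X_t\in\cdot\mid X_t\in E)$. The next statement is due to Champagnat and Villemonais. It is the direct half of~\cite[Theorem~1.1]{CV}, with the same constant.

\begin{theorem}\label{thm:general}
Suppose that there are $\pi\in\M(E)$ and $t_0,a_1,a_2>0$ such that, for all $x\in E$ and $t\geq 0$,
\[
\Phi_{t_0}(\delta_x)\geq a_1\pi\quad\text{and}\quad\pi(h_t)\geq a_2h_t(x).
\]
Then $X$ has exactly one QSD $\rho$, and $\|\Phi_t(\mu)-\rho\|_{TV}\leq 2(1-a_1a_2)^{[t/t_0]}$ for all $\mu\in\M(E)$ and $t\geq 0$.
\end{theorem}

\begin{proof}
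Rescale time so that $t_0=1$. Identities~\eqref{eq:flow} and~\eqref{eq:bayes} remain true, with an integral in place of the sum. Set $\gamma=a_1a_2$. Comparing masses gives $a_1\leq 1$, and taking $t=0$ gives $a_2\leq 1$, so $\gamma\leq 1$. Define $m_0=0$ and $m_{n+1}=(1-\gamma)m_n+\gamma\,\Phi_n(\pi)$.

Assume that $\Phi_n(\mu)\geq m_n$ for all $\mu\in\M(E)$, as is the case for $n=0$. For a given $\mu$, the measure $\nu=\Phi_1(\mu)$ satisfies $\nu\geq a_1\pi$ by~\eqref{eq:bayes}, and $\pi(h_n)\geq a_2\nu(h_n)$ by assumption. Using~\eqref{eq:bayes} for $\nu$ and then for $\pi$, we get
\begin{align*}
\Phi_{n+1}(\mu)-m_n&=\int_E\frac{h_n(y)}{\nu(h_n)}\big(\Phi_n(\delta_y)-m_n\big)\,\nu(dy)
\geq\frac{a_1\pi(h_n)}{\nu(h_n)}\big(\Phi_n(\pi)-m_n\big)\\
&\geq\gamma\big(\Phi_n(\pi)-m_n\big)=m_{n+1}-m_n\geq 0.
\end{align*}
Hence $(m_n)$ is non-decreasing and $\Phi_n(\mu)\geq m_n$ for all $n$ and $\mu$. Step 3 now applies word for word, with $E$ in place of $\N^*$ and $A$ measurable.
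\end{proof}

\end{document}
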